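\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Cmax}{\mathscr{C}_{\max}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{T^{\Downarrow}}
\newcommand{\convp}{\stackrel{\P}{\longrightarrow}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\defend}{\hfill$\spadesuit$}

\title{An entropy proof of the mixing profile of\\
fast random walks on dynamic random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

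\begin{document}
\maketitle

\begin{abstract}
Avena, van der Hofstad, den Hollander and Nagy determined the mixing profile of
an infinitely fast random walk on a permutation that evolves by random
transpositions, both when cycles can only merge and when they can also split.
In the limit, the total variation distance to equilibrium jumps at a random time
from $1$ to a deterministic curve. When splits are allowed, their proof relies
on Schramm's coupling with a Poisson--Dirichlet split-merge chain. We give a
short proof of both theorems that needs no information on macroscopic cycles.
Merging two long cycles that carry different densities raises the entropy of the
walk, and the entropy never exceeds $\log n$. An elementary count shows that the
remaining cycles in a large component are negligible. The only facts used about
random graphs are classical ones on \ER{} component sizes.
\end{abstract}

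\section{Introduction and main results}

\subsection{Target}

Put a unit mass on one of $n$ points. Starting from the identity permutation,
apply random transpositions one at a time, and after each of them spread the
mass evenly within every cycle. Avena, van der Hofstad, den Hollander and
Nagy~\cite{AHHN} found the scaling limit of the distance between this mass
distribution and the uniform one. Our aim is to prove their two main theorems,
in full, by a simpler method.

The transpositions form the edges of a graph, and the mass cannot leave the
component in which it starts. If cycles only merge, then this component is a
single cycle and the mass is uniform on it. If cycles also split, then the giant
component consists of many cycles, and the difficulty is to show that the mass
nevertheless fills it. We settle this with three estimates that hold for every
$n$ (Lemmas~\ref{lem:stray}--\ref{lem:excess}).

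\subsection{Background and earlier work}

Random transpositions were analysed through their graph by Berestycki and
Durrett~\cite{BD} and by Schramm~\cite{S}. Schramm constructed a coupling which
shows that the cycles in the giant component have Poisson--Dirichlet limiting
proportions. The proof in~\cite{AHHN} takes a quantitative form of this coupling
from~\cite{BKLM}, extends it to a time interval, and applies it at the random
time when the walk enters the giant. Recurrence of the limiting chain then
produces a cycle that covers almost the whole giant, on which the walk mixes in
one step. This is the only earlier proof known to us.

Our argument combines two older ideas. The first is Schramm's count of the
splits that create short cycles~\cite[Lemmas 2.1--2.2]{S}, which is the
elementary opening step of his paper. We reprove it in Lemma~\ref{lem:stray}.
The second is to measure the progress of repeated averaging by entropy, as was
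done by Aldous and Lanoue~\cite{AL} for pairs and by Caputo, Quattropani and
Sau~\cite{CQS} for independent random blocks. The principle that slow entropy
growth forces distributions to be close goes back to Avez; see~\cite{BDKY} for a
quantitative version. In the present model the blocks are cycles, so they are
dependent, and their sizes are hard to describe. The point of our proof is that
a crude lower bound on these sizes is enough.

From~\cite{AHHN} we keep the time change for the coagulative dynamics, with its
martingale proof, and the use of monotonicity to pass to paths. No result
of~\cite{AHHN} is assumed. Pointers to its sections refer to the arXiv version
of February 2024.

\subsection{Setting, definitions and notation}

Let $n\geq2$ and $[n]=\{1,\dots,n\}$. We identify a cycle of a permutation $\pi$
of $[n]$ with its set of elements. If $a$ and $b$ belong to different cycles of
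$\pi$, then these two cycles \emph{merge} in $\pi\circ(a,b)$. If they belong to
one cycle of length $\ell$, and $b=\pi^j(a)$ with $1\le j<\ell$, then this cycle
\emph{splits} into cycles of lengths $j$ and $\ell-j$. No other cycle changes.

\begin{definition}[The two dynamics]
Let $\Pi(0)=\mathrm{Id}$ and $\Pi(t)=\Pi(t-1)\circ(a_t,b_t)$ for $t\geq1$.
In the \emph{coagulative-fragmentative dynamic permutation} (CFDP), the pairs
$\{a_t,b_t\}$ are independent and uniform among the $\binom n2$ pairs. In the
\emph{coagulative dynamic permutation} (CDP), given the past, $\{a_t,b_t\}$ is
uniform among the pairs that meet two different cycles of $\Pi(t-1)$. CDP
reaches a single cycle at time $n-1$, after which we keep everything constant.
\defend
\end{definition}

\begin{definition}[Infinite-speed random walk]
Fix $v_0\in[n]$, and let $\gamma_t(w)$ be the cycle of $\Pi(t)$ through $w$. The
\emph{infinite-speed random walk} (ISRW) is the sequence of distributions
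\begin{equation}\label{eq:isrw}
\mu_0=\delta_{v_0},\qquad
\mu_t(w)=\frac{1}{|\gamma_t(w)|}\sum_{v\in\gamma_t(w)}\mu_{t-1}(v),
\quad t\geq1.
\end{equation}
Its total variation distance to the uniform distribution is
$\D(t)=\sum_{v\in[n]}(\frac1n-\mu_t(v))_+$.
\defend
\end{definition}

Averaging contracts the $\ell^1$-norm and fixes the uniform distribution, so
$\D$ is \emph{non-increasing}. The dependence on $n$ and $v_0$ is suppressed,
limits are taken as $n\to\infty$, and a non-integer time argument is rounded
down. We abbreviate `with probability tending to $1$' to whp.

\subsection{Preliminaries for \ER{} random graphs}

\begin{definition}[Limit functions]
Let $\zeta(u)$ be the largest solution in $[0,1)$ of $1-z=\mathrm{e}^{-2uz}$,
$u\geq0$. The function $\zeta$ is continuous and non-decreasing, vanishes on
$[0,\frac12]$, and tends to $1$ at infinity. Put
\begin{equation}
\phi(u)=\int_0^u[1-\zeta(r)^2]\,\mathrm{d}r,\qquad
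\eta(s)=\zeta(\phi^{-1}(s))\quad(0\le s<1),\qquad \eta(1)=1.
\end{equation}
The function $\phi$ is strictly increasing, and $\phi(\infty)=1$ by
Lemma~\ref{lem:time} below. Thus $\eta$ is a continuous distribution function on
$[0,1]$ that vanishes on $[0,\frac12]$.
\defend
\end{definition}

We use two classical facts about the uniform simple graph with $n$ vertices and
$m$ edges (see \cite{ER} and \cite[Chapter 5]{JLR}).
\begin{itemize}
\item[(ER1)] If $m/n\to u\in(\frac12,\infty)$, then the largest component has
$\zeta(u)n+o_{\P}(n)$ vertices, and whp every other component has $O(\log n)$
vertices.
\item[(ER2)] If $m=n/2+O(1)$, then the size of the largest component is of order
$n^{2/3}$ in probability. In particular, whp it is at least $\sqrt n$.
\end{itemize}
Let $G(t)$ be the multigraph on $[n]$ formed by the first $t$ of a sequence of
independent uniform edges. For $t=O(n)$ the number of repeated edges has bounded
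mean, and given this number the underlying simple graph is uniform. Hence
(ER1)--(ER2) also hold for $G(t)$.

For a graph $\Gamma$ on $[n]$, let $M(\Gamma)$ be the size of a largest
component, and let $Z(\Gamma)$ be the number of vertices in components of size
at least $\sqrt n$. Neither decreases when edges are added. For all $u\geq0$,
\begin{equation}\label{eq:ER}
M(G(un))/n\convp\zeta(u),\qquad Z(G(un))/n\convp\zeta(u).
\end{equation}
For $u>\frac12$ this is (ER1), and for $u\le\frac12$ it follows by monotonicity
and the continuity of $\zeta$.

\subsection{Associated graph process}

\begin{definition}[Associated graph and drop-down time]
Let $A(t)$ be the multigraph on $[n]$ with edges $\{a_i,b_i\}$, $i\le t$. Write
$\C(t)$ for the component of $v_0$, and $\Cmax(t)$ for the union of the
components of maximal size. Given a sequence $0\le\varepsilon_n\to0$, the
\emph{drop-down time} is
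\begin{equation}\label{eq:T}
\T=\inf\big\{t>\tfrac n2(1+\varepsilon_n)\colon\,
\operatorname{supp}(\mu_t)\cap\Cmax(t)\neq\emptyset\big\}.
\end{equation}
(The extra condition $\varepsilon_n\gg n^{-1/3}$ of~\cite{AHHN} will not be
needed.)
\defend
\end{definition}

By induction on $t$, each cycle of $\Pi(t)$ lies within a component of $A(t)$,
and $v_0\in\operatorname{supp}(\mu_t)\subseteq\C(t)$. The condition on the
support in \eqref{eq:T} therefore just says that $v_0\in\Cmax(t)$. Moreover,
\begin{equation}\label{eq:split}
\D(t)=1-\frac{|\C(t)|}{n}+R(t),\qquad
R(t)=\sum_{v\in\C(t)}\Big(\frac1n-\mu_t(v)\Big)_+ .
\end{equation}
We call $R(t)$ the \emph{excess}. For CDP, the cycles are exactly the
components, so $\mu_t$ is uniform on $\C(t)$ and $R(t)=0$. For CFDP, the process
$A$ has the law of $G$.

\subsection{Main results}

Both dynamics are invariant in law under relabelling of $[n]$. Consequently the
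law of $(\T,\D)$ does not depend on $v_0$, and all convergence statements below
are automatically uniform in $v_0$.

\begin{theorem}[Mixing profile for CDP \cite{AHHN}]\label{thm:CDP}
Let $s^\Downarrow$ have distribution function $\eta$. For ISRW on CDP, the
following limits hold jointly and uniformly in $v_0$:
\begin{enumerate}
\item[\rm(1)] $\T/n\convd s^\Downarrow$.
\item[\rm(2)] $(\D(sn))_{s\in[0,1]}\convd
(1-\eta(s)\1_{\{s\geq s^\Downarrow\}})_{s\in[0,1]}$ for the Skorokhod
$M_1$-topology.
\end{enumerate}
\end{theorem}

\begin{theorem}[Mixing profile for CFDP \cite{AHHN}]\label{thm:CFDP}
Let $u^\Downarrow$ have distribution function $\zeta$. For ISRW on CFDP, the
following limits hold jointly and uniformly in $v_0$:
\begin{enumerate}
\item[\rm(1)] $\T/n\convd u^\Downarrow$.
\item[\rm(2)] $(\D(un))_{u\geq0}\convd
(1-\zeta(u)\1_{\{u\geq u^\Downarrow\}})_{u\geq0}$ for the Skorokhod
$M_1$-topology.
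\end{enumerate}
\end{theorem}

\noindent
The indicators in~\cite{AHHN} are written with a strict inequality. We have
taken the right-continuous versions of the same limit paths.

\subsection{Discussion}

\noindent\textbf{1.}
The proof of Theorem~\ref{thm:CFDP} rests on a comparison of two scales. Call a
cycle long if it has at least $k$ elements. While the mass is unevenly spread
over the long cycles, the entropy grows at a rate of order at least $k/n$. This
can go on for only about $(n/k)\log n$ steps, which is $o(n)$ when $k\gg\log n$.
On the other hand, in $O(n)$ steps splitting leaves on average only $O(k^2)$
points in short fragments, which is $o(n)$ when $k\ll\sqrt n$. Any $k$ between
these two scales will do.

\medskip\noindent\textbf{2.}
All estimates are made at deterministic times, and we never condition on $\T$.
Section~\ref{sec:CFDP} below replaces Sections 3.2--3.4 and Appendices C--D
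of~\cite{AHHN}. It uses no coupling, no Poisson--Dirichlet limit and no
recurrence, and it does not even need the existence of macroscopic cycles.

\medskip\noindent\textbf{3.}
The method is quantitative. For CFDP and fixed $u>0$,
Proposition~\ref{prop:average} shows that $\D(t)$ differs from $1-|\C(t)|/n$ by
$O(n^{-1/5}\sqrt{\log n})$, in expectation and on average over $t\le un$. On the
way to their theorem, the authors of~\cite{AHHN} also state that an arbitrarily
slowly diverging number of steps after $\T$ suffices for local mixing. That
statement is not part of Theorems~\ref{thm:CDP}--\ref{thm:CFDP}, and we neither
use it nor reprove it.

\paragraph{Organisation of the paper.}
Section~\ref{sec:CDP} shows that, for either dynamics, the theorem follows once
the excess vanishes in the limit. This proves Theorem~\ref{thm:CDP}.
Section~\ref{sec:CFDP} bounds the excess for CFDP and proves
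Theorem~\ref{thm:CFDP}.

\section{Coagulative dynamic permutations}\label{sec:CDP}

We first find the component sizes of $A$ (Section~\ref{sec:comp}), and then the
drop-down time and the profile (Section~\ref{sec:drop}). The arguments cover
CFDP at no extra cost, so we set
\[
(I,g)=([0,1],\eta)\ \text{ for CDP},\qquad
(I,g)=([0,\infty),\zeta)\ \text{ for CFDP}.
\]

\subsection{Connected components of the associated graph process}
\label{sec:comp}

Call an edge of the process $G$ \emph{joining} if it connects two different
components when it is added. Let $\tau(t)$ be the number of joining edges among
the first $t$ edges.

\begin{lemma}[Time change]\label{lem:time}
For every $u\geq0$, $\tau(un)/n\convp\phi(u)$. Moreover, $\phi(\infty)=1$.
\end{lemma}

\begin{proof}
Given the past, edge $t+1$ is joining with probability
$p_t=1-\sum_C\frac{|C|(|C|-1)}{n(n-1)}$, where $C$ runs over the components of
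$G(t)$. Since
\[
M(G(t))^2\le\sum_C|C|^2\le Z(G(t))^2+n^{3/2},
\]
\eqref{eq:ER} gives $p_{\lfloor rn\rfloor}\convp1-\zeta(r)^2$ for each $r\ge0$.
By bounded convergence, $\frac1n\sum_{t<\lfloor un\rfloor}p_t\to\phi(u)$ in
$L^1$. The martingale $\tau(t)-\sum_{i<t}p_i$ has increments bounded by $1$, and
so has variance at most $t$. This proves the first claim. Finally,
$M(G(t))-1\le\tau(t)\le n-1$ yields $\zeta(u)\le\phi(u)\le1$, and we let
$u\to\infty$.
\end{proof}

\begin{lemma}[Large components]\label{lem:large}
For both dynamics, $M(A(n/2))\geq\sqrt n$ whp, and
\begin{equation}
M(A(sn))/n\convp g(s),\qquad Z(A(sn))/n\convp g(s),\qquad s\in I.
\end{equation}
\end{lemma}

\begin{proof}
For CFDP these are (ER2) and \eqref{eq:ER}. For CDP, let $\theta(j)$ be the
arrival time of the $j$th joining edge of $G$, with $\theta(0)=0$. Given the
past, the next joining edge is uniform among the pairs that meet two components.
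The successive joining edges therefore generate a CDP, for which $A(j)$ and
$G(\theta(j))$ have the same components. As $\theta(j)\geq j$, the first claim
follows from (ER2). For $s<1$, Lemma~\ref{lem:time} and the strict monotonicity
of $\phi$ give $\theta(sn)/n\convp\phi^{-1}(s)$. The two limits then follow from
\eqref{eq:ER}, the monotonicity of $M$ and $Z$, and the continuity of $\zeta$.
For $s=1$ the graph is connected.
\end{proof}

\subsection{Drop-down time and mixing profile}\label{sec:drop}

\begin{lemma}[Drop-down time]\label{lem:drop}
For both dynamics and every $s\in I$,
\begin{equation}\label{eq:drop}
\P(\T\le sn)\to g(s),\qquad
\frac{|\C(sn)|}{n}-g(s)\1_{\{\T\le sn\}}\convp0 .
\end{equation}
\end{lemma}

\begin{proof}
If $s\le\frac12$, then $g(s)=0$, $\T>sn$ and
$|\C(sn)|\le M(A(sn))=o_{\P}(n)$. Let $s>\frac12$, and consider the events
\[
E_1=\{v_0\in\Cmax(sn)\},\qquad E_2=\{\T\le sn\},\qquad
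E_3=\{|\C(sn)|\geq\sqrt n\}.
\]
For large $n$ we have $E_1\subseteq E_2$. On $E_2$ we have
$|\C(sn)|\geq|\C(\T)|=M(A(\T))\geq M(A(n/2))$, so $\P(E_2\setminus E_3)\to0$ by
Lemma~\ref{lem:large}. Relabelling symmetry and the same lemma give
\[
\P(E_1)\geq\tfrac1n\E[M(A(sn))]\to g(s),\qquad
\P(E_3)=\tfrac1n\E[Z(A(sn))]\to g(s).
\]
Hence all three events have limiting probability $g(s)$, and any two of them
differ by an event of probability $o(1)$. It remains to note that
$|\C(sn)|=M(A(sn))$ on $E_1$, while $|\C(sn)|<\sqrt n$ off $E_3$.
\end{proof}

To pass to paths we use the following criterion \cite[Corollary 12.5.1]{W}:
monotone c\`adl\`ag functions on a compact interval converge in the
$M_1$-topology to a c\`adl\`ag limit if they converge to it pointwise on a dense
set containing both endpoints. Convergence on $[0,\infty)$ means convergence on
$[0,m]$ for every continuity point $m>0$ of the limit.

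\begin{lemma}[Reduction to the excess]\label{lem:path}
Let $U$ have distribution function $g$, and put $X(s)=1-g(s)\1_{\{s\geq U\}}$.
If $R(sn)\convp0$ for every $s\in I$, then
$(\T/n,(\D(sn))_{s\in I})\convd(U,X)$, with the $M_1$-topology on the second
coordinate.
\end{lemma}

\begin{proof}
By \eqref{eq:split} and \eqref{eq:drop}, $\T/n\convd U$ and
\[
\D(sn)=1-g(s)\1_{\{s\geq\T/n\}}+o_{\P}(1),\qquad s\in I.
\]
Since $U$ has no atoms, the continuous mapping theorem shows that
$(\T/n,(\D(sn))_{s\in I\cap\mathbb Q})$ converges in distribution to
$(U,(X(s))_{s\in I\cap\mathbb Q})$ in the product topology. The values at
rational times determine the paths, so by Skorokhod's representation theorem we
may assume that this convergence is almost sure. The paths are non-increasing,
and hence they also converge at every continuity point of $X$. The criterion
above now gives almost sure $M_1$-convergence.
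\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CDP}]
For CDP the excess is identically zero. Apply Lemma~\ref{lem:path}.
\end{proof}

\section{Coagulative-fragmentative dynamic permutations}\label{sec:CFDP}

From now on $\Pi$ is a CFDP, and it remains to show that $R(un)\convp0$.
Section~\ref{sec:short} deals with short cycles, Section~\ref{sec:entropy} with
long cycles, and Section~\ref{sec:profile} completes the proof.

Fix an integer $1\le k\le n$. A cycle of $\Pi(t)$ is \emph{long} if it has at
least $k$ elements, and \emph{short} otherwise. It is \emph{stray} if it is
short and is not a whole component of $A(t)$. Let $L_t$ be the union of the long
cycles, and $B_t$ the union of the stray cycles.

\subsection{Short cycles}\label{sec:short}

The bound on $|B_t|$ in the next lemma is essentially \cite[Lemma 2.2]{S}.

\begin{lemma}[Stray cycles are negligible]\label{lem:stray}
For every $t\geq0$,
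\begin{equation}
\E[\mu_t(B_t)]=\frac{\E|B_t|}{n}\le\frac{4k^2t}{n^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N_t$ be the number of stray cycles, so that $N_0=0$. A transposition
$(a,b)$ does not change the status of a cycle that avoids $a$ and $b$. A merge
does not increase $N_t$: if the merged cycle is stray, then its two parents were
short and were not both whole components, so one of them was stray. A split
increases $N_t$ by at most $2$, and can do so only if it produces a short cycle.
This requires $b=\Pi(t)^{\pm j}(a)$ for some $1\le j<k$, which has conditional
probability at most $2(k-1)/(n-1)\le2k/n$. Hence $\E[N_t]\le4kt/n$, and the
inequality follows from $|B_t|\le kN_t$.

For the equality, let $\mu_t^v$ be the ISRW started from $v$, on the same
dynamic permutation. The sum $\sum_v\mu_t^v$ solves the linear recursion in
\eqref{eq:isrw} and starts from the constant function $1$, so it equals $1$ at
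all times. Thus $\sum_v\mu_t^v(B_t)=|B_t|$. By relabelling symmetry, the $n$
terms of this sum have the same expectation.
\end{proof}

\subsection{Local mixing via entropy}\label{sec:entropy}

We measure the unevenness of the mass on the long cycles by
\begin{equation}
W_t=\frac1n\sum_{a,b\in L_t}\Big(\sqrt{\mu_t(a)}-\sqrt{\mu_t(b)}\Big)^2,
\end{equation}
where the sum is over ordered pairs.

\begin{lemma}[Entropy bound]\label{lem:entropy}
\begin{equation}
\sum_{t\geq0}\E[W_t]\le\frac{2n\log n}{k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H_t=-\sum_v\mu_t(v)\log\mu_t(v)\in[0,\log n]$. The function $\mu_{t+1}$ is
constant on each cycle of $\Pi(t+1)$, and $\mu_t$ and $\mu_{t+1}$ give such a
cycle the same mass. Therefore $H_{t+1}=-\sum_v\mu_t(v)\log\mu_{t+1}(v)$, with
terms where $\mu_t(v)=0$ read as $0$. Using $\log x\geq2(1-x^{-1/2})$, we get
\begin{equation}\label{eq:hellinger}
\begin{aligned}
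H_{t+1}-H_t&=\sum_v\mu_t(v)\log\frac{\mu_t(v)}{\mu_{t+1}(v)}\\
&\geq2-2\sum_v\sqrt{\mu_t(v)\mu_{t+1}(v)}
=\sum_v\Big(\sqrt{\mu_t(v)}-\sqrt{\mu_{t+1}(v)}\Big)^2 .
\end{aligned}
\end{equation}
Let $(a,b)$ be the transposition applied at time $t+1$, and put
$x=\sqrt{\mu_t(a)}$ and $y=\sqrt{\mu_t(b)}$. Suppose that $a$ and $b$ lie in two
different long cycles of $\Pi(t)$. Then $\sqrt{\mu_t}$ equals $x$ on one of them
and $y$ on the other, while $\sqrt{\mu_{t+1}}$ takes a single value $z$ on their
union. By \eqref{eq:hellinger},
\[
H_{t+1}-H_t\geq k(x-z)^2+k(y-z)^2\geq\tfrac k2(x-y)^2 .
\]
If $a$ and $b$ lie in the same cycle, then $x=y$. As $H_{t+1}\geq H_t$ always,
we have in every case
\[
H_{t+1}-H_t\geq\tfrac k2(x-y)^2\,\1_{\{a,b\in L_t\}}.
\]
The pair $\{a,b\}$ is uniform and independent of the past, so
$\E[H_{t+1}-H_t]\geq\frac{k}{2n}\E[W_t]$. Sum over $t$ and use
$0\le H_t\le\log n$.
\end{proof}

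The next lemma is deterministic.

\begin{lemma}[Bound on the excess]\label{lem:excess}
For every $t\geq0$,
\begin{equation}
R(t)\le\frac kn+\frac{|B_t|}{n}+\mu_t(B_t)+\sqrt{W_t}.
\end{equation}
\end{lemma}

\begin{proof}
We drop $t$ from the notation. If $|\C|<k$, then $R\le|\C|/n<k/n$. Otherwise
every short cycle in $\C$ is stray, so $\C\subseteq L\cup B$. Since $\mu(\C)=1$
and $|\C|\le n$, we have $\frac1n-\mu(v)\le\frac1n\sum_{w\in\C}(\mu(w)-\mu(v))$
for every $v$. Hence
\[
R\le\frac1n\sum_{v,w\in\C}(\mu(w)-\mu(v))_+ .
\]
Each summand is at most $\mu(w)$. The pairs with $v\in B$ therefore contribute
at most $|B|/n$, and those with $w\in B$ at most $\mu(B)$. All other pairs lie
in $L\times L$. By the Cauchy--Schwarz inequality, they contribute at most
\[
\frac1{2n}\sum_{v,w\in L}|\mu(w)-\mu(v)|
\le\frac{\sqrt{nW}}{2n}
\bigg(\sum_{v,w\in L}\Big(\sqrt{\mu(v)}+\sqrt{\mu(w)}\Big)^2\bigg)^{1/2}
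\le\sqrt W,
\]
because the last sum is at most $2\sum_{v,w\in[n]}(\mu(v)+\mu(w))=4n$.
\end{proof}

\begin{proposition}[Local mixing on average]\label{prop:average}
For all integers $1\le k\le n$ and $m\geq1$,
\begin{equation}\label{eq:average}
\frac1m\sum_{t=0}^{m-1}\E[R(t)]
\le\frac kn+\frac{4k^2m}{n^2}+\sqrt{\frac{2n\log n}{km}} .
\end{equation}
In particular, for fixed $u>0$,
\begin{equation}\label{eq:rate}
\frac1n\sum_{0\le t\le un}\E[R(t)]=O\big(n^{-1/5}\sqrt{\log n}\,\big).
\end{equation}
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:stray} and~\ref{lem:excess} give
$\E[R(t)]\le k/n+8k^2t/n^2+\E[\sqrt{W_t}\,]$. Average over $t<m$, and bound the
last term by Jensen's inequality and Lemma~\ref{lem:entropy}. For
\eqref{eq:rate}, take $m=\lfloor un\rfloor+1$ and $k=\lceil n^{2/5}\rceil$.
\end{proof}

\subsection{Mixing profile}\label{sec:profile}

Monotonicity turns the bound on average into a bound at each fixed time.

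\begin{proof}[Proof of Theorem~\ref{thm:CFDP}]
We have $R(0)=0$. Fix $0<r<u$. Since $\D$ is non-increasing and $\C$ is
non-decreasing, \eqref{eq:split} gives
\[
R(un)\le R(t)+\frac{|\C(un)|-|\C(rn)|}{n},\qquad
\lfloor rn\rfloor\le t\le\lfloor un\rfloor .
\]
Take expectations and average over these values of $t$, of which there are at
least $(u-r)n$. By \eqref{eq:rate}, the average of $\E[R(t)]$ tends to $0$. By
Lemma~\ref{lem:drop}, $\E|\C(sn)|/n\to\zeta(s)^2$ for every $s\geq0$. Therefore
\[
\limsup_{n\to\infty}\E[R(un)]\le\zeta(u)^2-\zeta(r)^2 .
\]
Letting $r\uparrow u$, we find that $R(un)\convp0$, and Lemma~\ref{lem:path}
gives both parts of the theorem.
\end{proof}

\end{document}
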